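# The dimension of parabolic measure for operators with measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study divergence form parabolic operators in $\mathbb R^{n+1}$ with symmetric, measurable coefficients whose eigenvalues lie in $[\Lambda^{-1},\Lambda]$. We show that the parabolic measure of every bounded open set has parabolic Hausdorff dimension at most $n+2-c\Lambda^{-n}$, and that this power of $\Lambda$ is sharp for $n\ge2$. For the heat equation, a dimension drop was obtained by Badger and Genschaw [BG].

## 1. Main result

Harmonic measure is carried by a small part of the boundary, however large the boundary may be. In the plane its Hausdorff dimension is at most $1$, by a theorem of Jones and Wolff [JW]. In $\mathbb R^n$, $n\ge3$, Wolff [W] showed that the dimension can exceed $n-1$, while Bourgain [B] proved that it stays below $n$ by an amount independent of the domain. In space-time, whose parabolic dimension is $n+2$, Bourgain's theorem has the following counterpart.

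**Theorem A** ([BG]). *For each $n\ge1$ there is $\beta>0$ such that the caloric measure of any domain in $\mathbb R^{n+1}$ has parabolic Hausdorff dimension at most $n+2-\beta$.*

For rough coefficients, any such gap must depend on the ellipticity: Sweezy [Sw] constructed elliptic measures, and parabolic measures on cylinders, of nearly full dimension. Albert, Badger and Genschaw [ABG, Challenge 10] have asked whether the gap is positive for every elliptic operator with measurable coefficients, and at what rate it closes as the ellipticity constant grows. They also propose the same questions for other classes of operators.

We answer these questions for the parabolic operators $\partial_t-\operatorname{div}(A\nabla)$. We make no assumption on the boundary, and we assume only the following about the coefficients.

**Hypothesis 1.1.** $A(x,t)$ is a real, symmetric, measurable $n\times n$ matrix on $\mathbb R^{n+1}$, and for some $\Lambda\ge1$,
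$$\Lambda^{-1}|\xi|^2\le A(x,t)\xi\cdot\xi\le\Lambda|\xi|^2,\qquad \xi\in\mathbb R^n .$$

Set
$$\beta_n(\Lambda):=n+2-\sup\dim\omega .$$
The supremum runs over the parabolic measures $\omega$ of all bounded open sets, for all poles and all such matrices (see Definition 2.1).

**Theorem 1.2.** *There are constants $c,C>0$, depending only on $n$, such that*

*(a) $\beta_n(\Lambda)\ge c\,\Lambda^{-n}$ for $n\ge1$ and $\Lambda\ge1$;*

*(b) $\beta_n(\Lambda)\le C\,\Lambda^{-n}(\log\Lambda)^{n+1}$ for $n\ge2$ and $\Lambda\ge2$.*

**Corollary 1.3.** *Under Hypothesis 1.1, parabolic measure is always singular to Lebesgue measure. For $n\ge2$ we have $\beta_n(\Lambda)=\Lambda^{-n+o(1)}$ as $\Lambda\to\infty$.*

**Remark 1.4.** We know of no earlier proof that $\beta_n(\Lambda)>0$ for $\Lambda>1$. We do not decide whether the logarithm in (b) is needed. Nor do we determine the order of $\beta_1(\Lambda)$, since our examples require two space variables.

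**Remark 1.5.** For planar elliptic operators, Guillén-Mola has shown that the gap is at least $2/(\Lambda+1)$; see [ABG, Section 2]. By (b), the parabolic gap in two space dimensions is of smaller order. In particular, cylinders with time-independent coefficients are far from extremal.

For part (a) we show that the sets on which the Green function is nearly constant form holes of relative volume at least $c\Lambda^{-n}$. This yields a Carleson packing condition with constant $C\Lambda^n$. The passage from holes at many scales to a sharp dimension bound goes back to Jones and Makarov [JM] and to Koskela and Rohde [KR].

For part (b) we cut and transport small drops of mass by incompressible flows. We use the representation of a divergence-free drift by an antisymmetric matrix, as in [Os], and the fact that a single solution of a non-symmetric equation also solves a symmetric one, as in [IS]. Iterating a finite configuration is an idea familiar from [W] and [CJ].

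Section 2 fixes the notation and collects the PDE estimates, and Section 3 contains three lemmas. Theorem 1.2 is proved in Section 4, where (a) is reduced to Proposition 4.1 and (b) to Proposition 4.4.

## 2. Preliminaries

### 2.1. Notation and conventions

- The constants $c$, $C$, and those implicit in $\lesssim$ and $\approx$, depend only on $n$ unless we say otherwise.
- Points of $\mathbb R^{n+1}$ are written $z=(x,t)$. Balls and Hausdorff dimension in $\mathbb R^{n+1}$ refer to the metric $\max(|x-y|,|t-s|^{1/2})$. Lebesgue measure is $|\cdot|$.
- "Periodic" means $\mathbb Z^n$-periodic in $x$.
- A symmetric measurable matrix is *admissible* if $\frac12I\le A\le\frac12\Lambda^2I$. A linear change of the time variable preserves dimensions and turns Hypothesis 1.1 into admissibility. We work with admissible matrices throughout.

### 2.2. Some definitions

Let $A$ be admissible, and let $\Gamma(x,t;y,s)$ be the fundamental solution of $\partial_t-\operatorname{div}(A\nabla)$; see [Ar, FS]. It is the transition density of a continuous strong Markov process $X_t$, which we call the *$A$-process*. We put $Z_t=(X_t,t)$, and write $\mathbb P_z$ for the law of the process started at $z$. Up to the exit time from an open set, this law depends only on the values of $A$ in that set.

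**Definition 2.1 (Parabolic measure).** Let $\Omega\subset\mathbb R^{n+1}$ be bounded and open, let $z_0\in\Omega$, and let $\tau$ be the exit time of $Z$ from $\Omega$. The *parabolic measure* $\omega$ with pole $z_0$ is the law of $Z_\tau$ under $\mathbb P_{z_0}$. Its *dimension* is the least Hausdorff dimension of a Borel set of full measure.

The reflection $t\mapsto-t$ preserves our class of coefficients and turns $\omega$ into the usual measure representing solutions of the Dirichlet problem.

The next three notions are used only for part (b).

**Definition 2.2 (Streams).** A *stream* is an antisymmetric matrix field $\Psi$, smooth in $x$ and piecewise smooth in $t$. Its *drift* is the divergence-free field $b_i=\sum_j\partial_j\Psi_{ij}$. Its *process* is the solution of $dY=b\,dt+\sqrt2\,dB$, where $B_t$ is a standard Brownian motion. The density of $Y$ solves $\partial_tu=\operatorname{div}((I+\Psi)\nabla u)$.

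**Definition 2.3 (Drops).** A *drop centered at $y$* is a compact convex set $K\subset\mathbb R^n$ with $\overline B(y,\rho)\subset K\subset \overline B(y,n\rho)$ for some $\rho>0$. Its *size* is $|K|^{1/n}$.

Dilates and closed neighborhoods of drops are drops. By John's theorem, every convex body is carried to a drop by a volume-preserving affine map.

**Definition 2.4 (Patterns).** A *pattern* consists of a periodic admissible matrix $A_0$ on $\mathbb R^n\times[0,1]$ and a finite family $\mathcal P$ of *plates* $P=F_P\times\{t_P\}$, such that:

1. $F_P$ is a periodic union of closed dyadic cubes of side $r_P\le1$, and $F_P=\mathbb R^n$ for at least two plates;
2. the *collars* $\{\operatorname{dist}(x,F_P)\le r_P,\ |t-t_P|\le r_P^2\}$ are pairwise disjoint subsets of $\mathbb R^n\times(0,1)$, and $A_0=I$ on them.

We write $p_x(P)$ for the probability that $P$ is the first plate hit by the $A_0$-process started at $(x,0)$, and we set
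$$q_P:=\max\Big(\sup_xp_x(P),\ r_P^{n+2}\Big).$$

### 2.3. Dyadic grids

A *dyadic box* of length $\ell(Q)=\ell\in2^{\mathbb Z}$ is a half-open cell $Q$ of the lattice $(\Lambda\ell\,\mathbb Z)^n\times\ell^2\mathbb Z$. Thus $|Q|=\Lambda^n\ell^{n+2}$. We write $\widehat Q$ for the parent of $Q$, and $Q^*$ for the concentric open box with all sides tripled. Boxes $Q^*$ of equal length overlap at most $3^{n+1}$ times.

### 2.4. PDE estimates

We use the Gaussian bounds of Aronson [Ar]. For $t>s$,
$$
\frac{e^{-C_\Lambda|x-y|^2/(t-s)}}{C_\Lambda(t-s)^{n/2}}\le\Gamma(x,t;y,s)\le \frac{C\,e^{-|x-y|^2/(C\Lambda^2(t-s))}}{(t-s)^{n/2}}.\tag{2.5}
$$
Here $C_\Lambda$ depends on $n$ and $\Lambda$. The dependence on $\Lambda$ in the upper bound is the one given by the Nash–Davies argument in [FS, Section 1]. By the strong Markov property, the upper bound implies
$$
\mathbb P_{(x,t)}\Big(\sup_{0\le s\le T}|X_{t+s}-x|\ge R\sqrt T\Big)\le C\Lambda^ne^{-cR^2/\Lambda^2}.\tag{2.6}
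$$

In the setting of Definition 2.1, the *Green function* is
$$u:=\Gamma(\cdot\,;z_0)-\int\Gamma(\cdot\,;\zeta)\,d\omega(\zeta).$$
For a.e. $t$, the function $u(\cdot,t)$ is the density of $X_t$ on the event $\{t<\tau\}$. Hence $0\le u\le\Gamma(\cdot\,;z_0)$. In $\mathbb R^{n+1}\setminus\{z_0\}$, $u$ is a locally bounded weak subsolution, with
$$\partial_tu-\operatorname{div}(A\nabla u)=-\omega.\tag{2.7}$$
To see this, insert in the integral a smooth increasing cut-off which vanishes until time $\delta$ after $\zeta$. The resulting potentials are weak supersolutions bounded by $\Gamma(\cdot\,;z_0)$. Caccioppoli's inequality bounds their local energy uniformly, so we may let $\delta\to0$.

Now let $u\ge0$ be any bounded weak subsolution. Then $u^2$ is a subsolution too, and the measure
$$\nu:=\operatorname{div}(A\nabla u^2)-\partial_tu^2$$
satisfies $d\nu\ge2A\nabla u\cdot\nabla u\,dx\,dt$. For a dyadic box $Q$ of length $\ell$, put
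$$h_Q^2:=\ell^{-n-2}\iint_{Q^*}u^2,\qquad f_Q^2:=\ell^{-n}\,\nu(Q^*).$$
Clearly $h_Q\le2^{(n+2)/2}h_{\widehat Q}$. The following estimates are standard (cf. [Mo]). What matters here is that their constants do not depend on $\Lambda$.

**Lemma 2.8.** *If $u\ge0$ is a bounded weak subsolution in $(\widehat Q)^*$, then*
$$f_Q\lesssim h_{\widehat Q},\qquad \iint_{Q^*}u^{2+4/n}\lesssim\ell^{n+2}\big(f_Q^2+\Lambda^{-2}h_Q^2\big)\,h_{\widehat Q}^{4/n}.\tag{2.9}$$
*If it is a bounded weak subsolution in $Q^*$, and $Q'$ is a child of $Q$, then*
$$|h_{Q'}^2-h_Q^2|\lesssim\Lambda h_Qf_Q+f_Q^2.\tag{2.10}$$

*Proof.* Take $\varphi\in C_0^\infty((\widehat Q)^*)$, equal to $1$ on $Q^*$, with $|\nabla\varphi|\lesssim(\Lambda\ell)^{-1}$ and $|\partial_t\varphi|\lesssim\ell^{-2}$. Then $A\nabla\varphi\cdot\nabla\varphi\lesssim\ell^{-2}$. Test the definition of $\nu$ with $\varphi^2$, up to an arbitrary time, and absorb the cross term. This gives
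$$\operatorname*{ess\,sup}_t\int u^2\varphi^2\,dx+\int\varphi^2\,d\nu\lesssim\ell^nh_{\widehat Q}^2 .$$
On each time slice of $Q^*$, Sobolev's inequality reads
$$\int u^{2+4/n}\lesssim\Big(\int|\nabla u|^2+(\Lambda\ell)^{-2}\int u^2\Big)\Big(\int u^2\Big)^{2/n}.$$
These two estimates give (2.9).

For (2.10), let $\chi\ge0$ be a standard bump function on the base of $Q^*$ with integral $1$. The variation of $t\mapsto\int u^2\chi\,dx$ is at most
$$C(\Lambda\ell)^{-n-1}\iint_{Q^*}|A\nabla u^2|+C(\Lambda\ell)^{-n}\nu(Q^*).$$
By Poincaré's inequality on slices, there is therefore a constant $a$ with
$$
\iint_{Q^*}|u^2-a|\lesssim\Lambda\ell\iint_{Q^*}|\nabla u^2|+\frac\ell\Lambda\iint_{Q^*}|A\nabla u^2|+\ell^2\nu(Q^*)\lesssim\ell^{n+2}(\Lambda h_Qf_Q+f_Q^2).
$$
The last step uses Cauchy–Schwarz and $|A\xi|^2\le\Lambda^2A\xi\cdot\xi$. Since $(Q')^*\subset Q^*$, (2.10) follows. ∎

## 3. Auxiliary results

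The first lemma is the usual John–Nirenberg inequality for Carleson families.

**Lemma 3.1.** *Let $\mathcal G$ be a family of dyadic sub-boxes of $Q_0$, and let $H\ge1$. Suppose that $\sum_{Q\in\mathcal G,\,Q\subset R}|Q|\le H|R|$ for every dyadic $R\subset Q_0$. Then the set of points lying in at least $N$ members of $\mathcal G$ has measure at most $2e^{-cN/H}|Q_0|$.*

*Proof.* By Chebyshev's inequality, at most half of any $R$ lies in more than $2H$ of the members contained in $R$. Iterate. ∎

The second lemma converts a stream of size $\Lambda$ into an admissible matrix.

**Lemma 3.2.** *Let $\Lambda\ge4$, let $\Psi$ be antisymmetric with operator norm $|\Psi|\le\Lambda/4$, and let $\xi\in\mathbb R^n$. There is an admissible $A$, depending measurably on $(\Psi,\xi)$, such that $A\xi=(I+\Psi)\xi$. Moreover, $A=I$ when $\Psi=0$.*

*Proof.* If $\xi=0$, take $A=I$. Otherwise put $e=\xi/|\xi|$ and $g=\Psi e$, so that $g\perp e$, and let
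$$A=I+e\otimes g+g\otimes e+2g\otimes g.$$
Then $Ae=e+g$ and $|A|\le1+2|g|+2|g|^2\le\Lambda^2/2$. Also
$$A\eta\cdot\eta=|\eta|^2-\tfrac12(\eta\cdot e)^2+2\big(\eta\cdot g+\tfrac12\eta\cdot e\big)^2\ge\tfrac12|\eta|^2.\qquad∎$$

The third lemma says that a stream can carry a drop, and can cut it into pieces of nearly equal volume and mass. Put $\gamma=2^{1/(2n)}$.

**Lemma 3.3.** *For $n\ge2$ there is $D=D(n)$ with the following property. Let $K$ be a drop of size $R$ centered at $y$, and let $T>0$. Call an event likely if its probability is at least $1-Ce^{-R^2/(CT)}$ for every starting point $Y_0\in K$.*

*(i) Let $y(t)$, $0\le t\le T$, move uniformly from $y$ to $y'$. There are a stream supported in the tube $\{|x-y(t)|<DR\}$, with $|\Psi|\le CR|y'-y|/T$, and a drop $K'$ centered at $y'$, with $|K'|=\gamma|K|$, such that it is likely that $Y$ stays in the tube and $Y_T\in K'$.*

*(ii) Let $N\in\{2,8,32\}$, let $y_1,\dots,y_N\in B(y,\Theta R)$ be $5DR$-separated, and let $m$ be a finite measure on $K$. There are a stream supported in $B(y,CR)\times[0,T]$, with $|\Psi|\le CR^2/T$, drops $K_j$ centered at $y_j$, with $|K_j|=\gamma|K|/N$, and disjoint events $G_j$ whose union is likely. On $G_j$ the process stays in $B(y,CR)$ and $Y_T\in K_j$. Moreover,*
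$$\int\mathbb P_x(G_j)\,dm(x)\le m(K)/N.$$
*In (ii), the constants $C$ may depend on $\Theta$.*

*Proof.* We fix a small constant $\epsilon>0$ at the end. The event $\sup_{t\le T}|B_t|\le\epsilon R$ is likely.

*Affine motions.* A divergence-free field $b$, homogeneous of degree $j\in\{0,1\}$, is the drift of $(b\otimes x-x\otimes b)/(n+j-1)$. After multiplying by a cut-off, we can thus realize any volume-preserving affine motion on a moving ball of radius comparable to $R$, using a stream of size $\lesssim R\sup|b|$. Suppose that the linear part of the motion is bounded and of bounded variation. Then, on the event above, $Y$ stays within $C\epsilon R$ of the deterministic trajectory. This proves (i).

*One cut.* Let $e$ be a unit vector, and consider the hyperplane orthogonal to $e$ which bisects the volume of $K$. Place the origin at a point of $K$ on this hyperplane, and write $x=\xi e+x'$ with $x'\perp e$. Let $\theta$ be smooth, odd and non-decreasing, with $\theta=1$ on $[1,\infty)$. Let $UT$ be a large constant multiple of $R$, and let $0<\rho<\epsilon R$. The stream
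$$\Psi=\frac{U\,\theta(\xi/\rho)}{n-1}\,(e\otimes x-x\otimes e)\qquad\text{has drift}\qquad b=U\theta(\xi/\rho)\,e-\frac{U\theta'(\xi/\rho)}{(n-1)\rho}\,x'.$$
The coordinate $\xi_t$ solves an autonomous equation with odd drift. Hence
$$\int\mathbb P_x(\xi_T>0)\,dm(x)-\tfrac12m(K)$$
is a continuous odd function of $e$. Since $n\ge2$, we may choose $e$ so that it vanishes.

Apply Itô's formula to the even convex function with second derivative $1_{[-\rho,\rho]}$. It shows that the expected time spent by $\xi$ in $[-\rho,\rho]$ is at most $\rho(UT+2\sqrt T)$. For small $\rho$, it is therefore likely that this time is at most $\epsilon R/U$. By Tanaka's formula, it is then likely that
$$|\xi_T|\ge|\xi_0|+UT-3\epsilon R.$$
We work on the intersection of these likely events.

Suppose that $\xi_T>0$. Since also $\xi_T\le\xi_0+UT+2\epsilon R$, we get
$$\xi_0\ge-3\epsilon R,\qquad|\xi_T-\xi_0-UT|\le3\epsilon R.$$
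The equation for $Y'$ is linear and contracting, so $Y_t'=\kappa_tY_0'+O(\epsilon R)$ with $0<\kappa_t\le1$. If $\xi_0>3\epsilon R$, then $\xi$ never enters $[-\rho,\rho]$, and $\kappa_T=1$. Otherwise $Y_T-UTe$ is within $C\epsilon R$ of $\kappa_TY_0\in K$. In both cases $Y_T$ lies in the convex set
$$K_+=UTe+\big(K\cap\{\xi\ge-3\epsilon R\}\big)+\overline B(0,C\epsilon R),$$
whose volume is at most $(\frac12+C\epsilon)|K|$. The case $\xi_T<0$ gives a set $K_-$ in the same way.

On our event the path stays in $B(y,CR)$, so we may cut $\Psi$ off outside that ball. Then $|\Psi|\lesssim UR\lesssim R^2/T$, whatever the value of $\rho$. The sets $K_\pm$ are far apart, and each has diameter $\lesssim R$ and volume $\approx R^n$. Two bounded affine motions with disjoint supports turn them into drops.

*Conclusion.* Repeat the cut $\log_2N$ times, each time with the law of the process on the relevant event in place of $m$. Next translate all the pieces outside $B(y,2\Theta R)$. Bring them to the points $y_j$ one at a time, along routes that avoid the other pieces; this is possible because $n\ge2$. There are boundedly many operations, and each is given a fixed fraction of the time $T$. For small $\epsilon$, the final volumes are at most $\gamma|K|/N$. Dilating the drops gives equality. ∎

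## 4. Proof of the main result

### 4.1. The lower bound

Part (a) rests on the following estimate for the set where a subsolution vanishes to a positive, finite order.

**Proposition 4.1.** *Let $Q_0$ be a dyadic box, let $u\ge0$ be a bounded weak subsolution in $Q_0^*$, and let $\alpha>0$. Let $S_m$ be the union of the boxes $Q_m$ of generation $m$ below $Q_0$ whose chain of ancestors $Q_0\supset Q_1\supset\dots\supset Q_m$ satisfies*
$$h_{Q_k}\ge\alpha2^{-4k}\quad(0\le k\le m),\qquad h_{Q_m}\le2^{-m/4}.$$
*Then $|S_m|\le2^{-cm\Lambda^{-n}}|Q_0|$ for all large $m$, where $c=c(n)>0$.*

We first show how this implies the theorem.

*Proof of Theorem 1.2(a).* In this proof the implicit constants may depend on everything except the scale. Suppose that $\dim\omega>n+2-\varepsilon$, where $0<\varepsilon\le1/(n+5)$. It suffices to show that $\varepsilon\ge c(n)\Lambda^{-n}$.

There is a compact set $F\subset\partial\Omega$ such that $\mu=\omega|_F$ is non-zero and
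$$\mu(B(z,r))\lesssim r^{n+2-\varepsilon}\qquad\text{for all }z,\ r.$$
The dyadic boxes of length $\ell$ with $\omega(Q)<\ell^{n+3}$ have total mass $\lesssim\ell$. By Borel–Cantelli, we may shrink $F$ so that $\omega(Q)\gtrsim\ell(Q)^{n+3}$ for every box of length at most $1$ which meets $F$. We may also assume that $F\subset Q_0$, where the closure of $Q_0^*$ avoids the pole.

Let $u$ be the Green function. Test (2.7) with a cut-off adapted to $Q$ and apply Caccioppoli's inequality. This gives $\omega(Q)\lesssim\ell(Q)^nh_Q$. Hence every box $Q\subset Q_0$ meeting $F$ satisfies $h_Q\gtrsim\ell(Q)^3$, which is the lower bound required in Proposition 4.1.

Let $r=2^{-m}\ell(Q_0)$ be small, and put $\rho=r^{1-\varepsilon}$. Call a box of length $r$ *heavy* if $\mu(Q)\ge r^{n+2+\varepsilon}$. Heavy boxes carry at least half of $\mu$, so there are $\gtrsim r^{-n-2+\varepsilon}$ of them.

Divide each column of boxes over a common spatial base into blocks of $\lceil r^{-2\varepsilon}\rceil$ consecutive boxes. Discard the last three heavy boxes of each block. This removes $\lesssim r^{-n-2+2\varepsilon}$ boxes, so the remaining family $\mathcal H$ has $\#\mathcal H\gtrsim r^{-n-2+\varepsilon}$.

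Let $Q\in\mathcal H$. Its block contains a heavy box $Q'$ which begins at least $r^2$ after the end of $Q^*$. Put
$$V(z)=\int_{Q'}\Gamma(\zeta;z)\,d\mu(\zeta).$$
By (2.5), $V\lesssim r^{2-\varepsilon}$ everywhere, and $V\gtrsim\rho^{-n}r^{n+2+\varepsilon}$ on $Q^*$. Stopping the process on shrinking neighborhoods of $F\cap\overline{Q'}$ gives
$$V(z)\le\mathbb P_z\big(Z\text{ hits }F\cap\overline{Q'}\big)\,\sup V.$$
So from any point of $O:=\bigcup_{Q\in\mathcal H}Q^*$, the process hits $F$ within time $3\rho^2$ with probability $\gtrsim r^{(n+2)\varepsilon}$. Since $F\cap\Omega=\emptyset$, the Markov property yields
$$
\iint_Ou=\int\mathbb P_{z_0}(s<\tau,\ Z_s\in O)\,ds\lesssim r^{-(n+2)\varepsilon}\int\mathbb P_{z_0}(s<\tau\le s+3\rho^2)\,ds\lesssim r^{2-(n+4)\varepsilon}.
$$
As $u$ is bounded on $Q_0^*$, the average of $h_Q^2$ over $\mathcal H$ is $\lesssim r^{2-(n+5)\varepsilon}\le r$. For large $m$, at least half of the boxes in $\mathcal H$ therefore lie in $S_m$. Thus $|S_m|\gtrsim2^{-m\varepsilon}$. We compare with Proposition 4.1 and let $m\to\infty$. ∎

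*Proof of Proposition 4.1.* We consider only boxes with $h_Q>0$. Call $Q$ *active* if $f_Q\ge c_0h_Q/\Lambda$, and *quiet* otherwise. By (2.10), we may fix $c_0=c_0(n)$ so that
$$h_{Q'}\ge2^{-1/8}h_Q\qquad\text{whenever $Q'$ is a child of a quiet box $Q$}.\tag{4.2}$$
Call a box $Q\subsetneq Q_0$ *doubling* if $h_{\widehat Q}\le D_0h_Q$, where $D_0=D_0(n)$ will be chosen below. Let $\mathcal G$ be the family of active doubling boxes.

*Step 1: a packing condition.* We claim that
$$\sum_{Q\in\mathcal G,\ Q\subset R}|Q|\lesssim\Lambda^n|R|\qquad\text{for all dyadic }R\subset Q_0.\tag{4.3}$$
Let $\mathcal G_{ij}$ consist of the boxes in this sum for which
$$2^i\le h_Q<2^{i+1},\qquad2^{-j}\le f_Q/h_Q<2^{1-j}.$$
By (2.9), only indices $j\ge-C$ occur. For $Q\in\mathcal G_{ij}$, (2.9) and the fact that $Q$ is active give
$$\iint_{Q^*}u^{2+4/n}\lesssim\ell(Q)^{n+2}\,2^{-2j}h_Q^{2+4/n}.$$
Put $g_{ij}=C2^{i-jn/2}$, with $C$ large. Then the set $\{u>g_{ij}\}$ carries at most half of $\iint_{Q^*}u^2$. With $\psi(s)=s^21_{\{s\le1\}}$, it follows that
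$$\iint_{Q^*}\psi(u/g_{ij})\gtrsim2^{jn}\ell(Q)^{n+2}=2^{jn}\Lambda^{-n}|Q|.$$
Let $U_{ij}$ be the union of the boxes in $\mathcal G_{ij}$. The Vitali covering lemma gives
$$|U_{ij}|\lesssim\Lambda^n2^{-jn}\iint_{R^*}\psi(u/g_{ij}).$$
Since $\sum_i\psi(u/g_{ij})\le2$ pointwise, we obtain $\sum_{i,j}|U_{ij}|\lesssim\Lambda^n|R|$.

Within one class $\mathcal G_{ij}$ we have $\nu(Q^*)\approx4^{i-j}\ell(Q)^n$. Since $\nu$ is a measure, a member $Q$ contains $\lesssim2^{pn}$ members that lie $p$ generations below it. Their total volume is $\lesssim4^{-p}|Q|$. Summing over $p$ and over the maximal members gives $\sum_{\mathcal G_{ij}}|Q|\lesssim|U_{ij}|$. This proves (4.3).

*Step 2: quiet runs are rare.* Fix a quiet box $Q$. Consider the active boxes $Q'$, lying $p$ generations below $Q$, for which all the intermediate boxes are quiet. By (4.2),
$$f_{Q'}\ge c_0h_{Q'}/\Lambda\ge2^{-p/8}c_0h_Q/\Lambda,\qquad\text{while}\qquad f_Q<c_0h_Q/\Lambda.$$
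Comparing $\nu$-measures, we find that there are at most $3^{n+1}2^{pn+p/4}$ such boxes. Their total volume is at most $3^{n+1}2^{-p}|Q|$.

Now fix $k$ and a set $J\subset\{0,\dots,k\}$ containing $k$. Apply the last bound to each maximal run of quiet indices. The boxes $Q_k$ whose chain is active exactly at the indices in $J$ then have total volume at most
$$3^{(n+1)\#J}\,2^{-(k+1-\#J)}|Q_0|.$$
Choose $\kappa=\kappa(n)>0$ so small that, for large $k$, the sum of these bounds over all $J$ with $\#J\le3\kappa k$ is at most $2^{-k/2}|Q_0|$.

*Step 3: conclusion.* Take a chain as in the definition of $S_m$, with $m$ large. By (4.2), one of $Q_0,\dots,Q_{m-1}$ is active. Let $Q_k$ be the last one. Then
$$2^{-m/4}\ge h_{Q_m}\ge2^{-m/8}h_{Q_{k+1}}\ge\alpha2^{-m/8-4(k+1)},$$
so $k\ge m/40$.

If $N$ of the boxes $Q_1,\dots,Q_k$ are not doubling, then
$$\alpha2^{-4k}\le h_{Q_k}\le D_0^{-N}2^{k(n+2)/2}h_{Q_0}.$$
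We choose $D_0$ so that this forces $N\le\kappa k$ for large $k$.

Consequently, either at most $3\kappa k$ of the boxes $Q_0,\dots,Q_k$ are active, or at least $\kappa k$ of them belong to $\mathcal G$. Step 2 handles the first case, and (4.3) with Lemma 3.1 handles the second. Altogether,
$$|S_m|\le\Big(\sum_{k\ge m/40}2^{-k/2}+2e^{-cm\Lambda^{-n}}\Big)|Q_0|.\qquad∎$$

### 4.2. The upper bound

From now on $n\ge2$. Since $\beta_n(\Lambda)\le n+2$, we may assume that $\Lambda$ is large. We need a pattern whose hitting distribution reaches very small scales while losing little entropy.

**Proposition 4.4.** *There are an integer $M\approx(\Lambda/\log\Lambda)^n$ and a pattern with $\#\mathcal P\le2^{CM}$ and $r_P\ge2^{-CM}$, such that for every $x\in\mathbb R^n$,*
$$\sum_Pp_x(P)\log\frac{q_P}{r_P^{n+2}}\le C\log\Lambda,\qquad\sum_Pp_x(P)\log\frac1{r_P}\ge cM.\tag{4.5}$$

The pattern is built in Section 4.3. Here we iterate it.

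*Proof of Theorem 1.2(b).*

*Step 1: the set and the coefficients.* Let $W$ be a power of $2$ with $W\approx\Lambda^{10n}$, and put
$$\eta=W^{-1/2},\qquad\Delta=[0,W]^n\times[0,1].$$
Call a point $(x,0)\in\Delta$ *regular* if $x$ is at distance at least $\sqrt W$ from $\partial[0,W]^n$.

For each plate $P$, let $\lambda_P=r_P/W^3$. For each dyadic cube $S\subset F_P\cap[1,W-1]^n$ of side $W\lambda_P$, form the *tile* $S\times[t_P,t_P+\lambda_P^2]$. It is a parabolic copy of $\Delta$ with ratio $\lambda_P$, and it lies in the collar of $P$. The tiles $\Delta_i$ have disjoint interiors and lie in the interior of $\Delta$.

Iterating, we obtain a tile $\Delta_w$ of ratio $\lambda_w$ for each finite word $w$, with its own regular points. Let $E_k$ be the union of the tiles of generation $k$, and let $E=\bigcap_kE_k$. Then $|E|=0$.

Put $A=A_0$ on $\Delta\setminus E_1$, and define $A$ on the rest of $\Delta$ by self-similarity. Outside $\Delta$ we allow any admissible extension. All estimates below are uniform in the extension, so they apply to every tile after rescaling. Let $\tau$ be the hitting time of $E$.

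Call a probability *negligible* if it is $\lesssim e^{-\sqrt W}$. By (2.6), a displacement of $\frac14\sqrt{WT}$ within time $T$ has negligible probability. There are at most $2^{CM}W^{3n}$ tiles $\Delta_i$. Hence a sum of negligible terms, one for each $i$, is $\lesssim\eta$.

*Step 2: tiles are rarely entered near their edges.* Start the process at any point outside the interior of $\Delta$. Among the tiles $\Delta_i$ hit no later than $\tau$, let $N_{\rm reg}$ count those first hit at a regular point, and let $N_{\rm irr}$ count the others. We claim that
$$\mathbb EN_{\rm irr}\lesssim\eta\,(1+\mathbb EN_{\rm reg}).\tag{4.6}$$

Fix a tile with base $S\times\{t\}$ on a plate $P$, and put $g=r_P/W$. If the process starts later than $t-g^2$, it hits the tile with negligible probability, because $S$ is at distance at least $1$ from the sides of $\Delta$. Otherwise we condition on $X_{t-g^2}=y$. If $\operatorname{dist}(y,S)>2\sqrt Wg$, hitting the tile is again negligible.

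In the remaining case, up to a negligible event, the path stays until time $t$ in the collar, where $A=I$ and there are no points of $E$. So the law of $X_t$ is Gaussian with mean $y$ and covariance $2g^2I$, up to a negligible error. As $S$ has side $g/W$, this density varies by a factor at most $2$ on $3S$.

Apart from a further negligible event, an irregular hit requires $X_t$ to lie within $2\sqrt W\lambda_P$ of $\partial S$. That set has volume $\lesssim\eta|S|$. Summing over the tiles gives (4.6).

*Step 3: a regular hit is almost always final.* Let $\phi_k$ be the supremum, over regular starting points and extensions, of the probability of missing $E_k$. Then $\phi_0=0$. Except on a negligible event, the process stays at distance at least $\frac12\sqrt W$ from the sides of $\Delta$.

The computation in Step 2 shows that, at each of the two full plates, the process enters a tile at a regular point with conditional probability at least $1-C\eta$. The first of these tiles ends before the second collar begins. Hence
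$$\phi_{k+1}\le(C\eta+\phi_k)^2+Ce^{-\sqrt W},$$
and so $\phi_k\le\eta$ for all $k$.

By compactness, from a regular point the process hits $E$ before leaving $[2,W-2]^n\times[0,1]$ with probability at least $1-2\eta$. Applying this in each tile gives $\mathbb P(N_{\rm reg}>j)\le(2\eta)^j$. With (4.6), we conclude that for every starting point outside the interior of $\Delta$,
$$\mathbb EN_{\rm reg}\le1+C\eta,\qquad\mathbb EN_{\rm irr}\le C\eta.\tag{4.7}$$

Call the passage from $\Delta$ to $\Delta_i$ *clean* if the following hold:

- the starting point is regular;
- $\Delta_i$ is the first tile hit, and it is hit at a regular point;
- until then, $X$ has remained in $[2,W-2]^n$.

During a clean passage the process agrees with the $A_0$-process stopped at its first plate. So from a regular point $(x,0)$, the probability of a clean passage to some tile on $P$ is at most $p_x(P)$. Moreover, a clean passage occurs with probability at least $1-C\eta$. By (4.7), the expected number of other tiles hit no later than $\tau$ is then $\lesssim\eta$.

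*Step 4: a moment estimate.* Let $\varepsilon=C_1M^{-1}\log\Lambda$ and $d=n+2-\varepsilon$. Give a passage to a tile on $P$ the weight
$$y_P=2q_P\lambda_P^{-d}\ \text{ if it is clean},\qquad2\lambda_P^{-d}\ \text{ otherwise}.$$
By (4.5), if $C_1$ is large,
$$\sum_Pp_x(P)\log y_P\le C\log\Lambda-c\varepsilon M\le-1.$$
All weights have logarithm $O(M)$. So for $s=c/M^2$, with $c$ small, the $s$-th power of every weight is at most $2$, and
$$\sum_Pp_x(P)\,y_P^s\le1-s+Cs^2M^2\le1-s/2.$$

If $\Delta_w$ is hit no later than $\tau$, let $\Pi_w$ be the product of the weights of the passages between the first hits of its successive ancestors. Otherwise put $\Pi_w=0$. Let $a_k$ be the supremum of $\mathbb E\sum_{|w|=k}\Pi_w^s$ over all extensions and all starting points outside the interior of $\Delta$. Let $a_k'$ be the same supremum over regular starting points.

Use the strong Markov property at the first hit of each $\Delta_i$, and from then on ignore the part of $E$ outside $\Delta_i$. By Step 3,
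$$a'_{k+1}\le(1-s/2)\,a'_k+C\eta\,a_k,\qquad a_{k+1}\le3a'_k+C\eta\,a_k.$$
Since $\eta\approx\Lambda^{-5n}\ll s$, induction gives
$$a_k'\le(1-s/4)^k,\qquad a_k\le8(1-s/4)^k.$$
In particular, $\sup_w\Pi_w<\infty$ almost surely.

*Step 5: the dimension.* Let $\Omega$ be an open box containing $\Delta$, with $E$ removed, and take a regular point of $\Delta$ as the pole. For some finite $H$, the event
$$\{Z\text{ hits }E\text{ before leaving }\Delta\}\cap\{\sup_w\Pi_w\le H\}$$
has positive probability. Let $\mu\le\omega$ be the law of the exit point restricted to this event.

Fix a word $w$ of length $k$, with plates $P_1,\dots,P_k$. If $J$ is the set of indices of its clean passages, then
$$\Pi_w=2^k\lambda_w^{-d}\prod_{j\in J}q_{P_j}.$$
By the strong Markov property, a given set $J$ occurs with probability at most $\prod_{j\in J}q_{P_j}$. When $\Pi_w\le H$, this product is at most $H2^{-k}\lambda_w^d$. Summing over $J$ gives
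$$\mu(\Delta_w)\le H\lambda_w^d.$$

The maximal tiles with $\lambda_w\le\rho$ have disjoint interiors and size comparable to $\rho$, with constants depending on $\Lambda$. A ball of radius $\rho$ meets boundedly many of them, so $\mu(B(z,\rho))\le C_\Lambda H\rho^d$. Therefore $\dim\omega\ge d$, and
$$\beta_n(\Lambda)\le\varepsilon\lesssim\Lambda^{-n}(\log\Lambda)^{n+1}.\qquad∎$$

### 4.3. Proof of Proposition 4.4

We send drops along the branches of the familiar H-tree and cut them at each junction. The construction takes place in $[0,1]^n$ and is extended periodically.

*Step 1: the scales.* Starting from $[0,1]^n$, bisect in the coordinate directions in cyclic order. After $k$ steps there are $2^k$ *cells of level $k$*, whose sides are comparable to $L_k=2^{-k/n}$. The *station* of a cell is its center. Its *track* is the segment joining the stations of its two halves, and $e_k$ denotes the direction of that segment.

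Let $R_0=R_0(n)$ be a small power of $2$, fixed in Step 4. Let $a=C_*\log\Lambda$, and let $j_0$ be the largest integer with $2^{j_0}\le c_*\Lambda/a$. The constants $C_*$ and $c_*$ are fixed in Step 5. Put $M=2^{nj_0}$, and define
$$T_0=R_0^2/a,\qquad T_{k+1}=T_k/b_k,\qquad R_k=(aT_k)^{1/2}.$$
Here $b_k=16$ if $n^2$ divides $k+1$ and $k<n^2j_0$. Otherwise $b_k=4$ if $n$ divides $k+1$, and $b_k=1$ if it does not. Then
$$R_k/L_k\approx R_0\,2^{-\min(k/n^2,\ j_0)},\qquad\sum_{k\le M}(R_k/L_k)^n\lesssim R_0^n.\tag{4.8}$$

The drops of level $k$ will have volume $V_k$, where $V_0=R_0^n$ and
$$V_{k+1}=\max\big(\gamma^2V_k/(2b_k),\ R_{k+1}^n\big).$$
Divide the levels into consecutive blocks of length $n^2$. Over each block, the product of the numbers $2b_k/\gamma^2$ is at least $2^{n^2+n}$, while $R_k^n$ decreases by a factor at most $2^{n^2+n}$. Hence $V_k\approx R_k^n$.

*Step 2: the timetable.* Let $D_1\ll D_2$ be large constants, chosen in terms of Lemma 3.3 and independently of $R_0$. We define a tree whose *nodes* are moving points.

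The root has level $0$, and it arrives at the station of $[0,1]^n$ at time $1/2$. Suppose that a node of level $k$ arrives at a station $y$ at time $s$. It stays there until time $s+T_k/4$, when it is replaced by $2b_k$ children. For $0\le i<b_k$, the child $(\pm,i)$ departs from
$$y\pm3(b_k-i)D_1R_ke_k$$
and moves uniformly to the corresponding end of the track. It arrives there at time $s+T_k+iT_{k+1}$.

By induction, the arrival times at each station of level $k$ form an arithmetic progression with step $T_k$ and $T_0/T_k$ terms. So the number of nodes of level $k$ is
$$N_k=T_0/(L_k^nT_k).$$
They travel at speed comparable to $L_k/T_k$.

The *region* of a node of level $k$ is the following space-time set. It consists of the points within $D_1R_k$ of the node while it travels, and those within $D_2R_k$ of it while it stays at its station. The instant of departure is excluded. If the node arrives at time $s$, the regions of its proper descendants lie in its *shadow*, which is its cell times $[s,s+CT_k]$.

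*Step 3: separation.* Let $v\ne v'$ be nodes of levels $j\le k$ which are present at the same time. We claim that their distance is at least $cL_k$, unless they are siblings and both are travelling. In the latter case we claim that it is at least $3D_1R_{k-1}$.

Each track of level $i$ keeps a distance $\gtrsim L_i$ from the boundary of its cell. It also avoids the interiors of all cells of level $i+2$, because $e_{i+1}\perp e_i$. This proves the claim, except in two situations.

(1) *The nodes use the same track.* Nodes on opposite halves of it are separated by the sum of their distances to its midpoint. This sum is $\gtrsim L_k$, unless they departed together and are still travelling.

Nodes on the same half arrive in their order of departure, at least $T_k$ apart; among siblings, the one in front arrives first. While both travel, the gap between them is an affine function of time. When the second departs, the gap is at least $3D_1R_{k-1}$ for siblings and $\gtrsim L_k$ otherwise. While the first is at its station, the gap is $\gtrsim L_k$.

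(2) *We have $k=j+1$, and the two tracks meet.* They meet at right angles, at a station $y$ of level $j$. The node $v$ is within $cL_k$ of $y$ only during $[s-T_j/4,s+T_j/4]$, for some arrival time $s$ at $y$. The node $v'$ is that close only during $(s'+T_j/4,s'+T_j/2]$, for some arrival time $s'$ at $y$. These intervals are disjoint, since $s-s'\in T_j\mathbb Z$. The claim is proved.

*Step 4: pruning.* Let $j^*$ be the largest $k$ with $cL_k>2D_2R_j$. For small $R_0$ we have $j^*>j$ and $L_{j^*}\approx R_j$. By Step 3, a region of level $j$ is disjoint from all other regions of levels between $j$ and $j^*$.

For each $j\le M$, call a node of level $j^*$ *obstructed* if its shadow meets a region of level $j$. By (4.8),
$$T_{j^*}/T_j\lesssim(L_{j^*}/L_j)^2.$$
So in time $CT_{j^*}$ a node of level $j$ moves a distance $\lesssim R_j$. During such a time interval, $\lesssim2^j$ nodes of level $j$ are present. It follows that the obstructed nodes form a fraction $\lesssim(R_j/L_j)^n$ of the nodes of level $j^*$. By (4.8), we may fix $R_0$ so that these fractions sum to at most $1/4$.

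Delete all proper descendants of obstructed nodes, and all nodes of level greater than $M$. The regions of the remaining nodes are pairwise disjoint. Every leaf of the remaining tree is obstructed or has level $M$.

*Step 5: the plates and the stream.* Let $r_k$ be a power of $2$ with $\sqrt{T_k}/16<r_k\le\sqrt{T_k}/8$. Let $K_0$ be the cube of side $R_0$ centered at the root station. We use three kinds of plates.

- An *entrance plate*, at time $1/2-T_0/8$ and with $r_P=r_0$, covers everything except the interior of the concentric cube $\frac12K_0$.
- For a leaf of level $k$ arriving at $(y,s)$, there is a plate at time $s+T_k/8$ with $r_P=r_k$. It consists of the dyadic cubes of side $r_k$ which meet $B(y,D_1R_k)$. Its collar lies in the region of the leaf.
- Two full plates, with $r_P=1/8$, are placed at times $13/16$ and $15/16$. All regions end before time $3/4$, since $T_0$ is small.

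The collars are pairwise disjoint, $\#\mathcal P\le2^{CM}$, and $r_P\ge2^{-CM}$.

Start $Y$ at time $0$ from Lebesgue measure on the torus $\mathbb R^n/\mathbb Z^n$, and kill it on the plates. There is no stream before time $1/2$. So the process passes the entrance plate with probability $p_0=(R_0/2)^n$.

We now define the stream level by level, beginning with the drop $K_0$. At the station of a node that is not a leaf, we use Lemma 3.3(ii) with $N=2b_k$. For the measure $m$ we take the law of $Y$ on the event that it has *followed* the drops up to that node, meaning that all the earlier operations have succeeded and have led it there. Each piece is then carried to its next station by Lemma 3.3(i), and the resulting drop is enlarged to volume $V_{k+1}$. No stream is used at the station of a leaf.

Each of these streams is supported in the region of its node. So they do not interfere with one another, and they vanish on the collars. By (4.8), their sum satisfies
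$$|\Psi|\lesssim\max_k\frac{R_kL_k}{T_k}=\max_k\frac{aL_k}{R_k}\lesssim\frac{a\,2^{j_0}}{R_0}.$$
We fix $c_*$ so that $|\Psi|\le\Lambda/4$.

Each operation fails with conditional probability at most $Ce^{-ca}$. The same holds for the short free motions after the entrance plate and before the plate of a leaf. We fix $C_*$ so that the total probability of failure is at most $1/M$.

A path which follows the drops meets no plate until it reaches the plate of its own leaf. By Lemma 3.3(ii), the probability of following them up to a given node of level $k$ is at most $p_0/N_k$.

*Step 6: the coefficients, and the proof of (4.5).* Let $u$ be the density of the killed process $Y$, and let $\pi(P)$ be the probability that $Y$ is killed on $P$. Between plate times, $u$ solves $\partial_tu=\operatorname{div}((I+\Psi)\nabla u)$. At time $t_P$ it is multiplied by $1-1_{F_P}$.

Apply Lemma 3.2 pointwise with $\xi=\nabla u$. This gives a periodic admissible matrix $A_0$, equal to $I$ wherever $\Psi=0$, for which $u$ solves the same sequence of Cauchy problems. By uniqueness of weak solutions, the $A_0$-process started from Lebesgue measure also has hitting distribution $\pi$.

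At time $1/4$, the heat kernel of the torus is bounded above and below. Therefore
$$p_x(P)\approx\pi(P)\qquad\text{for all }x\text{ and }P.$$

By Steps 4 and 5, the leaves of level $M$ have total $\pi$-mass at least $\frac34p_0-1/M\gtrsim1$. For these leaves, $\log(1/r_P)\gtrsim M$. This proves the second inequality in (4.5).

For the first inequality, the entrance plate and the full plates contribute $O(\log\Lambda)$. For a leaf of level $k$ with $\pi(P)\le2/N_k$, (4.8) gives
$$\frac{q_P}{r_P^{n+2}}\lesssim1+\frac{L_k^n}{T_0T_k^{n/2}}\le\Lambda^C.$$
At every other leaf, at least half of $\pi(P)$ comes from failures. Those leaves have total $\pi$-mass at most $2/M$, and they satisfy $\log(q_P/r_P^{n+2})\lesssim M$. Their contribution is $O(1)$. This proves Proposition 4.4, and with it Theorem 1.2. ∎
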